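\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Smale--Williams Solenoids of Every Degree in Coupled\\ Bonhoeffer--van der Pol Oscillators: an Analytic Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two linearly coupled Bonhoeffer--van der Pol oscillators with control parameters modulated in counter-phase are considered. Doroshenko, Kruglov and Kuznetsov found numerically that this system has Smale--Williams attractors on which the phase is multiplied by $M=2,3,4,5$ per half-period of modulation. We prove, without computer assistance, that a uniformly hyperbolic attractor conjugate to the solenoid of degree $M$ occurs for every $M\ge2$, provided the modulation is slow and the coupling lies in a specified interval of small values. An integer ratio of the frequencies of small and relaxation oscillations turns out to be unnecessary. An exact formula for the response of an oscillator crossing the Andronov--Hopf threshold determines which harmonic transmits the phase. As a result, a solenoid is obtained for every sufficiently large excitation level outside a discrete set. Its degree follows an infinite staircase, whose steps are given in closed form in terms of the period of the relaxation oscillations.
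\end{abstract}

\section{Introduction}

An attractor is uniformly hyperbolic if the tangent space at each of its points splits invariantly into an exponentially expanded and an exponentially contracted subspace, with rates independent of the point. Chaos on such an attractor survives small changes of the equations and admits a complete symbolic and statistical description~\cite{Sm,Wi,KH}.

The basic example is the Smale--Williams solenoid. A solid torus is stretched, thinned and wound $M\ge2$ times inside itself. The dynamics on the resulting attractor is conjugate to multiplication by $M$ on
\[
\Sigma_M=\{(\vartheta_n)_{n\ge0}:\ \vartheta_n\in\mathbb R/2\pi\mathbb Z,\ M\vartheta_{n+1}=\vartheta_n\}.
\]
We call $M$ the degree. Shilnikov and Turaev showed that solenoids arise in certain global bifurcations~\cite{ST}. Glyzin, Kolesov and Rozov gave general sufficient conditions for a map of a solid torus to have one~\cite{GKR}.

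Verifying such conditions for a given physical model is a separate problem. Kuznetsov proposed a pair of alternately excited van der Pol oscillators in which a quadratic coupling and an auxiliary signal double the phase~\cite{K05}. Its hyperbolicity was tested numerically in~\cite{KS}. Wilczak then gave a computer-assisted proof at one set of parameters~\cite{W}. This is the closest rigorous result known to us.

Doroshenko, Kruglov and Kuznetsov~\cite{DKK} introduced a simpler scheme, with identical oscillators, linear coupling and no auxiliary signal. The frequency of the relaxation oscillations is tuned to $1/M$ of that of the small oscillations, so that the $M$-th harmonic of one oscillator excites the other. The model and this mechanism are theirs. Their evidence for hyperbolicity is numerical, as is that for the related neuron and delay models~\cite{KSe1,KSe2}. We know of no earlier proof for a system based on this mechanism.

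In this article we give a proof for the full equations of~\cite{DKK}. It covers all degrees $M\ge2$ and unbounded open sets of parameters, and it includes the conjugacy to $\Sigma_M$. It also shows that for strong excitation the tuning to resonance can be dropped. The results are asymptotic in the modulation period $T$. They do not cover the particular values of period and coupling, such as $T=200$ and $\e=0.01$, simulated in~\cite{DKK}.

Section 2 describes the model. Section 3 proves a sufficient condition for a solenoid (Theorem~\ref{t1}). Section 4 shows that the condition is met (Theorem~\ref{t2}).

\section{Definition of the Model}

A single oscillator obeys $\ddot x-(a-x^2)\dot x+x=K$. With $\xi=x-K$ and $\mu=a-K^2$ this becomes
\begin{equation}\label{one}
\ddot\xi-(\mu-2K\xi-\xi^2)\dot\xi+\xi=0,
\end{equation}
or, in Li\'enard form,
\begin{equation}\label{lien}
\dot\xi=Y-F(\xi),\qquad \dot Y=-\xi,\qquad F=\xi^3/3+K\xi^2-\mu\xi .
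\end{equation}
We use the classical theorem on cubic Li\'enard systems: \emph{for every $\mu>0$, system \eqref{lien} has exactly one closed orbit $\Gamma_\mu$, and this orbit is hyperbolic and attracting} (see~\cite{LMP} and~\cite[Ch.~IV]{Zh}; note that $F'(\xi)/\xi$ increases on both half-lines). Denote its period by $P_\mu$, its frequency by $\Omega_\mu=2\pi/P_\mu$ and its multiplier by $e^{-\lambda_\mu P_\mu}$. The rate $\lambda_\mu>0$ is the time average of $x^2-a$.

Near $\Gamma_\mu$ there are standard phase--amplitude coordinates, analytic in the state and in $\mu$, in which
\begin{equation}\label{pa}
\dot\Theta=\Omega_\mu,\qquad \dot\rho=-\lambda_\mu\rho
\end{equation}
(cf.~\cite{GH}). To construct them, linearize the return map to the half-line $\dot\xi=0$, $\xi>0$ by the Koenigs coordinate $\rho$. If the return time is $P_\mu+d(\rho)$, shift the section along the flow by the time $\sum_{n\ge0}d(e^{-n\lambda_\mu P_\mu}\rho)$. The return time becomes constant, and \eqref{pa} extends the coordinates from the new section.

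The system of~\cite{DKK} is
\begin{equation}\label{sys}
\begin{aligned}
\ddot x-\bigl(f(t/T+1/4)-x^2\bigr)\dot x+x&=K+\e(y-x),\\
\ddot y-\bigl(f(t/T-1/4)-y^2\bigr)\dot y+y&=K+\e(x-y).
\end{aligned}
\end{equation}
The function $f$ is continuous and has period 1. It equals $a$ on the \emph{plateau} $[0,\tau_1]$, falls linearly to $c$ on $[\tau_1,\tau_2]$, and rises linearly to $a$ on $[\tau_2,1]$. Here $0<\tau_1<\tau_2<1$ and $c<K^2<a$. From now on $\mu$ denotes the current value of $f-K^2$. The symbols $P,\Omega,\lambda$ without a subscript refer to the plateau, $\mu=a-K^2$.

The rising part of $f$ has slope $\beta$ and crosses the threshold $K^2$ at $\tau_*$. In the time $t$ its rate is $\gamma$. Thus
\[
\beta=\frac{a-c}{1-\tau_2},\qquad \tau_*=\tau_2+\frac{K^2-c}{\beta},\qquad \gamma=\frac\beta T .
\]
Put
\begin{equation}\label{margin}
m=\min\bigl\{K^2-c,\ a-K^2,\ \lambda,\ \beta(\tau_*-\tfrac12),\ \beta(\tau_1+\tfrac12-\tau_*)\bigr\}.
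\end{equation}
The condition $m>0$ means that when one oscillator, the \emph{receiver}, crosses the threshold upward, the other one, the \emph{sender}, is strictly inside its plateau.

Write the waveform of the plateau cycle as $\xi=\zeta(\Theta)=\sum_k A_ke^{ik\Theta}$, and define
\[
J(\omega)=\frac{\omega^2-1}{2}-\ln\omega\qquad(\omega>0).
\]
This function is strictly convex, with minimum $J(1)=0$. We shall see that a harmonic of frequency $\omega$ excites the receiver with weight $e^{-J(\omega)/\gamma}$. Accordingly, we call harmonic $M$ \emph{leading} if $A_M\ne0$ and $J(M\Omega)<J(k\Omega)$ for every other $k\ge1$ with $A_k\neq0$.

System \eqref{sys} is invariant under exchange of the oscillators combined with a time shift by $T/2$. Let $H$ be the evolution from an instant $t_0$ to $t_0+T/2$, followed by this exchange. Then $H^2$ is the Poincar\'e map over the full period.

\section{Results of analytical study}

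\begin{theorem}\label{t1}
For every $K$ there are $h_0>0$ and $C_0$ with the following property. Suppose that $m>0$, that $0<h\le\min\{h_0,m/2\}$, and that a harmonic $M\ge2$ is leading, with $125\,J(M\Omega)<h^2$. Then for all sufficiently large $T$ and all $\e$ in the nonempty interval
\begin{equation}\label{win}
e^{-h^2/(25\gamma)}\le\e\le\gamma^5e^{-5J(M\Omega)/\gamma},
\end{equation}
the map $H$, for a suitable $t_0$, has an absorbing domain $D\cong S^1\times B^3$. The attractor $\mathcal A=\bigcap_{n\ge0}H^n(D)$ is uniformly hyperbolic, and $H|_{\mathcal A}$ is topologically conjugate to multiplication by $M$ on $\Sigma_M$.

The Poincar\'e map $H^2$ therefore has a solenoid of degree $M^2$. For every ergodic measure on it, the Lyapunov exponents satisfy
\[
|\Lambda_1-\ln M^2|\le C_0h,\qquad \Lambda_2,\Lambda_3,\Lambda_4\le\ln\e+C,
\]
with $C$ independent of $T$ and $\e$.
\end{theorem}

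The proof has four parts. We compute the oscillation induced in the receiver. We show that its phase is almost undistorted as it grows into a relaxation oscillation. We then assemble the map $H$ and identify its attractor.

Constants written $C_0$ or $O_0(\cdot)$ depend only on $K$. Constants in $C$, $O(\cdot)$ and $\asymp$ may also depend on $a,c,\tau_1,\tau_2,h$. The symbol $o(1)$ refers to $T\to\infty$, uniformly in $\e$ and in the initial data. We take $h_0$ small and then $T$ large. With $E=e^{-J(M\Omega)/\gamma}\le1$, condition \eqref{win} reads
\[
e^{-h^2/\gamma}\le\e^{25},\qquad \e\le(\gamma E)^5 .
\]

Let $x$ be the receiver, and move the origin of time to the instant when it crosses the threshold upward. Put $q=(\xi,\dot\xi)$, $\eta=y-K$ and $w(t)=e^{\gamma t^2/4}$. Define $t_0<0<t_1<t_2<t_3$ by
\[
t_0=-h/\gamma,\qquad w(t_1)=\e^{-1/2},\qquad t_2=h/\gamma,\qquad t_3=t_0+T/2 .
\]
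By \eqref{win}, $\sqrt\gamma\le\gamma t_1<h/2$. Since $m\ge2h$, the modulation proceeds as follows.
\begin{itemize}
\item On $[t_0,t_2]$ the receiver has $\mu=\gamma t$ and the sender is on the plateau.
\item On $[t_2,t_3]$ the receiver has $\mu\ge h$. The sender's $\mu$ falls to $c-K^2$ and then rises to $-h$.
\item On the \emph{final interval} $[t_3-h/\gamma,t_3]$ the receiver is on the plateau, and the sender's $\mu$ lies in $[-2h,-h]$.
\end{itemize}

Let $(\varphi,\rho)$ be the coordinates \eqref{pa} of the sender at $t_0$. The domain $D$ is
\[
D=\{(\varphi,v):\ |v|\le1\},\qquad v=\e^{-1/2}(\rho,\xi,\dot\xi)\in\mathbb R^3 .
\]

\subsection*{Transfer of excitation}

Slow passage through an Andronov--Hopf bifurcation, and its sensitivity to resonant forcing, were studied in~\cite{N,BER}. For a linear rise of $\mu$ the response can be found exactly. Consider
\begin{equation}\label{lin}
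\ddot\xi-\gamma t\,\dot\xi+\xi=g(t).
\end{equation}
We solve the adjoint equation by the classical Laplace integral for Hermite functions. Set
\[
\psi(t)=\frac1{\sqrt{\pi\gamma}}\int_0^\infty e^{-J(\omega)/\gamma}e^{-i\omega t}\,d\omega,\qquad
\chi=\dot\psi+\gamma t\psi,\qquad I=\psi\dot\xi-\chi\xi .
\]
We also use the eigenvalue $\alpha(\mu)=\mu/2+i\sqrt{1-\mu^2/4}$ and the complex coordinate $z=\dot\xi-\overline{\alpha}\,\xi$.

\begin{lemma}\label{l1}
Solutions of \eqref{lin} satisfy $\dot I=\psi g$. For $|t|\le h/\gamma$,
\begin{equation}\label{zI}
z=\exp\Bigl(\int_0^t\alpha\,dt\Bigr)B(t)I,\qquad \|B(t)-\mathrm{Id}\|\le C_0h,
\end{equation}
where $B(t)$ is a real-linear operator on $\mathbb C$. In particular, $|q|\asymp w|I|$ and $|\psi|+|\chi|\le C/w$ there. Moreover,
\begin{equation}\label{four}
\int_{-\infty}^\infty\psi e^{i\omega t}dt=
\begin{cases}2\sqrt{\pi/\gamma}\;e^{-J(\omega)/\gamma},&\omega>0,\\0,&\omega\le0,\end{cases}
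\qquad
\int_{|t|\ge t_1}|\psi|\,dt\le\frac{C\e^{1/4}}{\sqrt\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
The function $j=e^{-J/\gamma}=\omega^{1/\gamma}e^{(1-\omega^2)/2\gamma}$ satisfies $\gamma\omega j'=(1-\omega^2)j$. Integration by parts gives $\dot\chi=-\psi$, and hence $\dot I=\psi g$.

For $g=0$ we have $\dot z=\alpha z+O_0(\gamma)|z|$. Factoring out $\exp\int_0^t\alpha\,dt$ leaves an evolution operator $\mathrm{Id}+O_0(h)$ from time $0$ to time $t$. Laplace's method gives $\psi(0)\to1$ and $\chi(0)\to-i$, so $I=z+o(1)|z|$ at $t=0$. Since $I$ is conserved when $g=0$, we obtain \eqref{zI}. It is an identity between linear functions of $q$, so it holds for any $g$.

Two integrations by parts give $|\psi|\le C/(\gamma t^2)$, because $\int|j''|\,d\omega=O(\gamma^{-1/2})$. Thus $\psi$ is integrable, and the first formula in \eqref{four} is Fourier inversion. Finally,
\[
\frac d{dt}\bigl(|\psi|^2+|\chi|^2\bigr)=-2\gamma t|\psi|^2 .
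\]
Therefore $|\psi|\le C/w(t_1)=C\sqrt\e$ for all $|t|\ge t_1$. Integrating the minimum of these two bounds on $|\psi|$ gives the second formula.
\end{proof}

Return to system \eqref{sys}. In the next lemma $\delta$ denotes the derivative along a unit tangent vector $(\delta\varphi,\delta v)$ to $D$.

\begin{lemma}\label{l2}
For initial data in $D$, the sender has $\rho(t_1)=O(\sqrt\e)$ and a bounded variation. For the receiver,
\begin{equation}\label{seed}
|z(t_1)|\asymp E\sqrt{\e/\gamma},\qquad
\delta\ln z(t_1)=iM\delta\varphi+O_0(Mh)|\delta\varphi|+o(1).
\end{equation}
As $\varphi$ makes one turn, $z(t_1)$ makes $M$ turns around zero.
\end{lemma}

\begin{proof}
We work on the maximal subinterval of $[t_0,t_1]$, starting at $t_0$, on which $|q|,|\rho|\le\gamma$ and $|\delta q|\le1$. The sender obeys \eqref{pa} up to terms that are $O(\e)$ in $C^1$. Hence
\[
\Theta=\varphi+\Omega(t-t_0)+O(\e T),\qquad \delta\Theta=\delta\varphi+O(\e T),\qquad |\rho|+|\delta\rho|=O(\sqrt\e).
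\]
Consequently $\eta=\zeta(\varphi+\Omega(t-t_0))+O(\sqrt\e)$ in $C^1(D)$.

The receiver obeys \eqref{lin} with $g=\e\eta+n$, where $n=-\e\xi-(2K\xi+\xi^2)\dot\xi$. By Lemma~\ref{l1},
\[
|\psi n|\le C(\e+|q|)|I|,\qquad |\psi\,\delta n|\le C(\e+|q|)|\delta I| .
\]
Gronwall's inequality and the bound $1/w(t_0)\le\e^6$ give
\[
|I|+|\delta I|\le C\Bigl(\frac{\sqrt\e}{w(t_0)}+\e\int_{t_0}^t\frac{dt'}{w(t')}\Bigr)\le\frac{C\e}{\sqrt\gamma}.
\]
Multiply the middle expression by $w(t)$. For $t\le0$ we have $w(t)\int_{t_0}^t dt'/w\le C\gamma^{-1/2}$, and for $0\le t\le t_1$ we have $w\le\e^{-1/2}$. It follows that
\[
|q|+|\delta q|\le C\sqrt{\e/\gamma}\le C\gamma^2 .
\]
The subinterval is therefore all of $[t_0,t_1]$.

Now integrate $\dot I=\psi g$, and extend the main integral to the whole line by \eqref{four}. In $C^1(D)$,
\[
I(t_1)=2\e\sqrt{\frac\pi\gamma}\sum_{k\ge1}A_ke^{-J(k\Omega)/\gamma}e^{ik(\varphi-\Omega t_0)}
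+O\bigl(\e^{3/2}\gamma^{-2}+\e^{5/4}\gamma^{-1/2}\bigr).
\]
Because $\e\le(\gamma E)^5$, the remainder is $O(\gamma)\cdot\e\gamma^{-1/2}E$. Since $\sum k|A_k|<\infty$ and harmonic $M$ is leading, dominated convergence gives
\[
I(t_1)=2\e\sqrt{\pi/\gamma}\;EA_Me^{-iM\Omega t_0}\bigl(e^{iM\varphi}+o(1)\bigr)\quad\text{in }C^1(D).
\]
The claims follow from \eqref{zI}.
\end{proof}

\subsection*{Preservation of the phase}

In this part we consider one oscillator \eqref{one} with $\mu=\mu(t)$, and $\delta$ denotes any solution of its variational equation. The difficulty is that frequency depends on amplitude, so a phase error could accumulate over a time of order $T$.

For small constant $\mu$, a change $Z=z+O_0(|z|^2)$, smooth in $\mu$, gives the normal form~\cite[Sec.~3.5]{YK}
\[
\dot Z=\alpha(\mu)Z+\ell(\mu)Z|Z|^2+O_0(|Z|^4).
\]
At $\mu=0$ the equation is $\dot z=iz+\frac{iK}2(z^2-\bar z^2)+\frac18(z-\bar z)^2(z+\bar z)$. It has no $z\bar z$ term, so the quadratic terms contribute only to $\operatorname{Im}\ell(0)$. Thus $\operatorname{Re}\ell(0)=-1/8$.

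Write $Z=e^{s+i\theta}$ and $r=e^s$. The change of variables fixes the origin. Hence the time dependence of $\mu$ adds to $\dot s$ and $\dot\theta$ only $\dot\mu$ times functions of $(s,\theta,\mu)$ that are bounded together with their first derivatives. In the region $\mathcal U=\{|\mu|\le h,\ 0<r^2\le16h\}$ we therefore have
\begin{equation}\label{sdot}
\frac\mu2-\frac{r^2}4-C_0|\dot\mu|\le\dot s\le\frac\mu2-\frac{r^2}{16}+C_0|\dot\mu|,
\qquad \dot\theta=1+O_0(h+|\dot\mu|).
\end{equation}
By the Poincar\'e--Bendixson theorem, $\Gamma_h$ lies in the annulus $2h\le r^2\le8h$.

\begin{lemma}\label{l3}
Let $\dot\mu$ be constant, with $|\dot\mu|\le h$. If a solution stays in $\mathcal U$ during $[t',t]$, then
\begin{equation}\label{hopf}
|\delta\theta(t)-\delta\theta(t')|+|\delta s(t)|\le C_0\bigl(|\delta s(t')|+h|\delta\theta(t')|\bigr).
\end{equation}
At points of $\Gamma_h$ the two phase variables are related by
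\begin{equation}\label{match}
|\delta\Theta-\delta\theta|\le C_0\bigl(|\delta s|+h|\delta\theta|\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Take $\theta$ as the independent variable, and write $ds/d\theta=U(s,\theta,\mu)$, $dt/d\theta=V(s,\theta,\mu)$. The normal form gives $U_s=-r^2/4+O_0((|\mu|+r)r^2+|\dot\mu|)$. So, for some $L=L(K)$,
\begin{gather*}
U_s\le-r^2/8+L|\dot\mu|,\qquad |V_s|\le L(r^2+|\dot\mu|),\\
|U_\mu|+|V_\mu|\le L,\qquad |U|+|V-1|\le Lh .
\end{gather*}
The variations of $s$ and $t$ at fixed $\theta$ are $\sigma=\delta s-U\delta\theta$ and $p=-V\delta\theta$. They satisfy
\[
d\sigma/d\theta=U_s\sigma+U_\mu\dot\mu\,p,\qquad dp/d\theta=V_s\sigma+V_\mu\dot\mu\,p .
\]
For $N=|p|+8L|\sigma|$ the terms containing $r^2$ cancel in the upper estimate, leaving $dN/d\theta\le C_0|\dot\mu|N$. Since $\int|\dot\mu|\,d\theta\le4h$, we get $N\le C_0N(t')$. The first equation now yields
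\[
|\sigma(t)|+\frac18\int r^2|\sigma|\,d\theta\le|\sigma(t')|+C_0hN(t').
\]
The second equation then bounds $|p(t)-p(t')|$ by $C_0$ times the same right-hand side. This proves \eqref{hopf}.

Apply this with $\mu\equiv h$ along $\Gamma_h$, and let $t\to\infty$. Then $\sigma\to0$ exponentially, and $p$ tends to
\[
p_\infty=-\delta\theta(t')+O_0\bigl(|\delta s(t')|+h|\delta\theta(t')|\bigr).
\]
The variation approaches $-p_\infty$ times the vector field. By \eqref{pa}, $\delta\Theta$ is constant, so it equals $-\Omega_hp_\infty$. Since $\Omega_h=1+O_0(h)$, we obtain \eqref{match}.
\end{proof}

\begin{lemma}\label{l4}
Let $\mu$ follow the modulation and satisfy $\mu\ge h$ on $[t',t]$, and let $\rho(t')=o(1)$. Then $\rho(t)=o(1)$ and
\[
|\delta\rho(t)|\le CN,\qquad |\delta\Theta(t)-\delta\Theta(t')|\le C\gamma N,\qquad N=|\delta\Theta(t')|+|\delta\rho(t')| .
\]
\end{lemma}

\begin{proof}
It suffices to treat one linear piece of $\mu(t)$. There $\dot\Theta=\Omega_\mu+\dot\mu g_1$ and $\dot\rho=-\lambda_\mu\rho+\dot\mu g_2$, with smooth functions $g_i(\Theta,\rho,\mu)$. Thus $|\rho(t)|\le|\rho(t')|+C\gamma$.

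Let $\sigma$ and $p=-\delta\Theta/\dot\Theta$ be the variations of $\rho$ and $t$ at fixed $\Theta$. Then
\[
\frac{d\sigma}{d\Theta}=\Bigl(-\frac{\lambda_\mu}{\Omega_\mu}+O(\gamma)\Bigr)\sigma+O(\gamma)p,\qquad
\frac{dp}{d\Theta}=O(\gamma)\sigma-\Bigl(\frac{\dot\mu\,\partial_\mu\Omega_\mu}{\Omega_\mu^2}+O(\gamma^2)\Bigr)p .
\]
The interval has length $O(1/\gamma)$, so $|\sigma|+|p|\le CN$. The first equation then gives $\int|\sigma|\,d\Theta\le CN$. The second gives $d(\Omega_\mu p)/d\Theta=O(\gamma)\sigma+O(\gamma^2)p$. Hence $\Omega_\mu p=-(1+O(\gamma))\delta\Theta$ changes by $O(\gamma N)$.
\end{proof}

We call the evolution operator of the variational equation the \emph{propagator}.

\begin{lemma}\label{l5}
Switch off the coupling at $t_1$, starting from any state reached in Lemma~\ref{l2}. Put $R(t)=|q(t)|$ and let $t_1\le t'\le t\le t_3$.

(a) For the receiver, $R(t)\ge R(t_1)/C$, and the propagator from $t'$ to $t$ has norm at most $CR(t)/R(t')$. Also $\rho=o(1)$ on $[t_2,t_3]$, and
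\begin{equation}\label{keep}
\delta\Theta(t_3)=\delta\theta(t_1)+O_0\bigl(|\delta s(t_1)|+h|\delta\theta(t_1)|\bigr).
\end{equation}

(b) For the sender, the propagator has norm at most $C$, and $(\eta,\dot\eta)=o(1)$ on the final interval.
\end{lemma}

\begin{proof}
(a) By \eqref{seed}, $\e\le r(t_1)\le\gamma$. On $[t_1,t_2]$ we have $\sqrt\gamma\le\mu\le h$. So \eqref{sdot} gives $\dot s>0$ at $r=r(t_1)$ and $\dot s<0$ at $r^2=16h$, and the solution stays between these levels.

If $\mu\ge h/2$ and $r^2\le h/10$, then $\dot s\ge h/5$. If this lasted while $\mu$ goes from $h/2$ to $3h/4$, then $s$ would increase by at least $h^2/(20\gamma)>\ln(1/\e)$, which is impossible. Hence $h/10\le r^2\le16h$ for $3h/4\le\mu\le h$.

For $\mu\equiv h$ this compact annulus is attracted uniformly to $\Gamma_h$. Compare the solution with this autonomous flow on $[t_2-t_*,t_2]$, letting first $T\to\infty$ and then $t_*\to\infty$. We obtain $\rho(t_2)=o(1)$.

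Now use \eqref{hopf} on $[t_1,t_2]$, where $|\delta q|\asymp r(|\delta s|+|\delta\theta|)$. At $t_2$ use \eqref{match}, which extends by continuity to points at distance $o(1)$ from $\Gamma_h$. On $[t_2,t_3]$, where $R\asymp1$, use Lemma~\ref{l4}. Together these prove (a).

(b) Lemma~\ref{l4} applies until $\mu$ falls to $h$, and at that instant $h<r^2<16h$. While $\mu$ falls from $h$ to $-h$, the solution stays in $\mathcal U$, and \eqref{hopf} bounds the propagator by $Cr(t)/r(t')$. We show that this ratio is bounded.

Let $d=C_0|\dot\mu|=O(\gamma)$ be the error term in \eqref{sdot}. The inequality $r^2\ge\mu$ persists as long as $\mu\ge4d$, because at equality $\dot s\ge0>\dot\mu$. If $\mu(t')\ge4d$, then at later times $\dot s\le0$ whenever $r^2\ge12\mu(t')$. Hence $r(t)^2\le12\,r(t')^2$. If $\mu(t')\le4d$, then $\dot s\le3d$ over the remaining time $O(1/\gamma)$, and the ratio is again bounded.

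Since $\dot s\le\mu/2+d$, the amplitude is exponentially small when $\mu=-h$. Afterwards $c-K^2\le\mu\le-h$. In this range the linear part has a strict quadratic Lyapunov function that is smooth in $\mu$. It still decreases when terms of relative size $O(\gamma)+o(1)$ are added. This controls both the solution and its variation up to $t_3$.
\end{proof}

\subsection*{The half-period map}

We restore the coupling on $[t_1,t_3]$ and compare with the uncoupled solution that has the same state at $t_1$. Measure deviations in the norm
\[
|\Delta q|/R(t)+|(\Delta\eta,\Delta\dot\eta)| .
\]
By Lemma~\ref{l5}, the uncoupled propagator is bounded in this norm. The coupling term and its derivative have size $O(\e/R(t_1))=O(\gamma^3)$, by \eqref{seed}. The Taylor remainder of the uncoupled field is bounded by $C$ times the square of the norm, since $R\le C$.

Variation of constants shows that the running maximum $\Delta$ of the deviation satisfies $\Delta\le CT(\gamma^3+\Delta^2)$. By continuity, $\Delta=O(\gamma^2)$. The matrices of the two variational equations then differ by $O(\gamma^2)$, and their propagators by $O(\gamma)$, in the same norm.

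Write $H(\varphi,v)=(\bar\varphi,\bar v)$, so that $\bar\varphi$ is the receiver's phase $\Theta(t_3)$. By Lemma~\ref{l2}, unit tangent vectors to $D$ have bounded weighted norm at $t_1$. Thus \eqref{seed} and \eqref{keep} give
\begin{equation}\label{phase}
|\partial_\varphi\bar\varphi-M|\le C_0hM,\qquad \|\partial_v\bar\varphi\|=o(1).
\end{equation}
Since $\Delta<1$, the receiver's state never vanishes on $[t_1,t_3]$. Its winding number with respect to $\varphi$ is preserved, so $\varphi\mapsto\bar\varphi$ has degree $M$.

On the final interval all variations are bounded. The receiver satisfies $\dot\rho=-\lambda\rho+O(\e)$, with $\lambda\ge2h$. The sender's coordinate $z$ satisfies
\[
\frac{d|z|}{dt}\le\Bigl(-\frac h2+o(1)\Bigr)|z|+C\e .
\]
The same relations hold for $\delta\rho$ and $\delta z$. At $t_3$ all four quantities are therefore $O(e^{-h^2/3\gamma}+\e)=O(\e)$. After the exchange of oscillators this means
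\begin{equation}\label{trans}
\|\bar v\|_{C^1(D)}\le C\sqrt\e .
\end{equation}
In particular, $H$ embeds $D$ in its interior.

\subsection*{Hyperbolicity and the solenoid}

The remaining argument is standard (cf.~\cite{KH,ST,GKR}), and we include it for completeness. By \eqref{phase} and \eqref{trans}, we may assume that $\partial_\varphi\bar\varphi\ge3/2$ and that the other three blocks of $DH$ have norm at most $1/10$. Then
\begin{equation}\label{cone}
\begin{aligned}
|\delta v|\le|\delta\varphi|&\ \Longrightarrow\ |\delta\bar\varphi|\ge\tfrac75|\delta\varphi|,\quad |\delta\bar v|\le\tfrac15|\delta\varphi|,\\
|\delta v|\ge|\delta\varphi|&\ \Longrightarrow\ |\delta\bar v|\le\tfrac15|\delta v| .
\end{aligned}
\end{equation}
The first cone is invariant and expanded by $DH$, and the second by $DH^{-1}$. By the cone criterion~\cite[Cor.~6.4.8]{KH}, $\mathcal A$ is uniformly hyperbolic, with one unstable direction. The unstable subspace lies in the first cone and the stable subspace in the second. So \eqref{phase} and \eqref{trans} give the bounds on the Lyapunov exponents.

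Lift $H$ to $\mathbb R\times B^3$. This set is convex, so \eqref{cone} holds for finite differences too. Let $\varphi_n$ be the angular coordinate of the $n$-th iterate. Since $\bar\varphi-M\varphi$ is bounded, the limit $\Phi=\lim M^{-n}\varphi_n$ exists uniformly. It satisfies
\[
\Phi\circ H=M\Phi,\qquad \Phi(\varphi+2\pi,v)=\Phi(\varphi,v)+2\pi,\qquad \sup|\Phi-\varphi|<\infty .
\]
Thus $\Phi$ descends to a continuous map of $D$ onto the circle. The map $\Pi(X)=(\Phi(H^{-n}X))_{n\ge0}$ from $\mathcal A$ to $\Sigma_M$ is continuous, and $\Pi\circ H=M\Pi$.

For $(\vartheta_n)\in\Sigma_M$, the sets $H^n(\Phi^{-1}(\vartheta_n))$ are nonempty, compact and nested. Hence $\Pi$ is onto.

Suppose $\Pi(X)=\Pi(X')$. For each $n\in\mathbb Z$, choose lifts of $H^nX$ and $H^nX'$ with equal values of $\Phi$. Their differences $(\Delta\varphi_n,\Delta v_n)$ do not depend on this choice, are bounded, and obey \eqref{cone}. A nonzero difference in the first cone would grow without bound. So all differences lie in the second cone, and $|\Delta v_0|\le5^{-n}|\Delta v_{-n}|\to0$. It follows that $X=X'$.

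Thus $\Pi$ is a conjugacy. Keeping only the even entries of each sequence conjugates $H^2$ to multiplication by $M^2$ on $\Sigma_{M^2}$. Theorem~\ref{t1} is proved. \qed

\section{Implementation of the regimes}

It remains to satisfy the hypotheses of Theorem~\ref{t1}. Assume $1/2\le\tau_2<\tau_1+1/2$. Then $m>0$ is equivalent to
\[
a>a_*=\max\Bigl\{K^2,\ c+\frac{(K^2-c)(1-\tau_2)}{\tau_1+1/2-\tau_2}\Bigr\}.
\]
If $\tau_1\ge1/2$, then $a_*=K^2$. For the values used in~\cite{DKK},
\begin{equation}\label{orig}
K=0.5,\qquad c=-2,\qquad \tau_1=0.4,\qquad \tau_2=0.5,
\end{equation}
we have $a_*=13/16$. Write $P(a)$ for the period of the plateau cycle, and define
\begin{equation}\label{steps}
\mathcal P_k=2\pi\sqrt{\frac{k+1/2}{\ln(1+1/k)}},\qquad k=1,2,\dots
\end{equation}

\begin{theorem}\label{t2}
Fix $K\ne0$, $c<K^2$ and $\tau_1,\tau_2$ as above.

(i) Suppose that \eqref{orig} holds, or that $\tau_1\ge1/2$. For every $M\ge2$ there is $a_M>a_*$ with $P(a_M)=2\pi M$. For all $a$ in a punctured neighborhood of $a_M$, the hypotheses of Theorem~\ref{t1} hold with this $M$ and a suitable $h$. Thus solenoids of every degree occur in system \eqref{sys}.

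(ii) For every sufficiently small $\kappa>0$ there is $a_0$ with the following property. For all $a>a_0$ outside a set with no finite accumulation point, the conclusions of Theorem~\ref{t1} hold for $\e=e^{-\kappa/\gamma}$ and all $T\ge T_0(a)$. The degree $M=M(a)$ is determined by
\begin{equation}\label{stair}
\mathcal P_{M-1}<P(a)<\mathcal P_M ,
\end{equation}
and $M(a)=(3-2\ln2)\,a/2\pi+O(1)$ as $a\to\infty$.
\end{theorem}

The main point is that the required harmonic does not vanish. For even harmonics this needs care, because they are absent from the limiting relaxation waveform. That waveform and the leading term of its period are classical~\cite{MR}. We derive an error bound that is good enough to detect the asymmetry.

\begin{lemma}\label{l6}
Fix $K$ and let $a\to\infty$. Then $P=(3-2\ln2)a+O(1)$ and $\lambda\to\infty$. Let $k\ge1$ be odd, or let $k\ge1$ be arbitrary and $K\neq0$. Then $A_k\ne0$ for large $a$, and the zeros of $A_k$ in $K^2<a<\infty$ are isolated.
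\end{lemma}

\begin{proof}
In this proof $O(\cdot)$ refers to $a\to\infty$ with $K$ and $k$ fixed. Put $x=\sqrt a\,X$, $t=au$, $\nu=a^{-2}$ and $b=K/\sqrt a$. We may assume $|b|\le1/2$. With $G=X^3/3-X$, the oscillator becomes
\[
\nu\,dX/du=Y-G(X),\qquad dY/du=b-X .
\]
The cycle consists of one descent of $X$ and one ascent. By Bendixson's criterion it leaves the strip $|X|\le1$. Using the symmetry $(X,Y,b)\mapsto(-X,-Y,-b)$, assume $X_{\max}>1$. Start the descent at $u=0$. On it $W=G(X)-Y\ge0$, and
\begin{equation}\label{W}
\frac{dW}{du}=X-b-\frac{(X^2-1)W}{\nu},\qquad
-\frac{d}{dX}\frac{W^2}2=\nu(X-b)-(X^2-1)W .
\end{equation}

\emph{Slow motion.} Initially $W=0$. By \eqref{W}, $W\le\nu$ for $X\ge2$, and hence $W=O(\sqrt\nu)$ for $X\ge1$. Use the identity $du=(dW-(X^2-1)dX)/(X-b)$ and integrate the term with $dW$ by parts. For $X\ge1$ this gives
\begin{equation}\label{slow}
u=\int_X^{X_{\max}}\frac{X'^2-1}{X'-b}\,dX'+O(\sqrt\nu).
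\end{equation}

\emph{Jump.} For $b\le X\le1$, \eqref{W} gives $W^2\ge\nu(1-X)/2$. This part takes time $\int\nu\,dX/W=O(\sqrt\nu)$. At its end $Y=-2/3+O(\sqrt\nu)$ and $W\ge1/5$.

Afterwards $Y$ increases, so $G(X)\ge Y$ implies $X>-3$. The speed is at least $\nu^{-1/2}$ until $W$ drops to $\sqrt\nu$, which therefore takes time $O(\sqrt\nu)$. At that moment $G(X)+2/3=(X-1)^2(X+2)/3$ is $O(\sqrt\nu)$, so $X=-2+O(\sqrt\nu)$. From then on $dW/du\le-1$, and the descent ends within time $\sqrt\nu$. At its end $G(X)=Y$, so $X_{\min}=-2+O(\sqrt\nu)$.

The same argument now applies to the ascent and gives $X_{\max}=2+O(\sqrt\nu)$. Thus on the whole descent
\[
u=S_b(\max\{X,1\})+O(1/a),\qquad S_b(X)=\int_X^2\frac{X'^2-1}{X'-b}\,dX' .
\]
The ascent is described in the same way, with $(X,b)$ replaced by $(-X,-b)$. It follows that
\[
P/a=S_b(1)+S_{-b}(1)+O(1/a)=3-2\ln2+O(1/a).
\]
The time average of $X^2-1$ has a positive limit. Since $\lambda$ is $a$ times this average, $\lambda\to\infty$.

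\emph{Harmonics.} Put $\omega=\pi k/S_0(1)$ and
\[
\mathcal D(b)=3e^{-i\omega S_b(1)}+\int_1^2e^{-i\omega S_b(X)}dX .
\]
Integration by parts in the definition of $A_k$ gives
\[
\frac{2\pi ikA_k}{\sqrt a}=\oint e^{-ik\Omega t}dX=-\mathcal D(b)+e^{-i\omega S_b(1)}\mathcal D(-b)+O(1/a).
\]
For odd $k$ this tends to $-2\mathcal D(0)$, and $|\mathcal D(0)|\ge3-1>0$.

For even $k$, expand $S_b=S_0+bQ+O(b^2)$, where $Q(X)=\int_X^2(1-X'^{-2})\,dX'$. On $[1,2]$ we have $0\le Q\le Q(1)=1/2$. The expression above becomes
\[
i\omega b\Bigl[\frac32+\int_1^2\Bigl(2Q-\frac12\Bigr)e^{-i\omega S_0}dX\Bigr]+O(1/a).
\]
The bracket has modulus at least 1, and $|b|=|K|/\sqrt a$ dominates $1/a$. So $A_k\ne0$ for large $a$. Finally, $A_k$ is real-analytic on $K^2<a<\infty$, so its zeros are isolated.
\end{proof}

\begin{lemma}\label{l7}
For $K=1/2$ we have $P(13/16)<4\pi$.
\end{lemma}

\begin{proof}
In \eqref{lien} we now have $F=\xi^3/3+\xi^2/2-9\xi/16$, with critical values $(35\pm13\sqrt{13})/96$. Hence $F>-1/8$ for $\xi\ge0$, and $F<7/8$ for $\xi\le0$. Along solutions, $Q_+=\xi^2+(Y+1/8)^2$ therefore does not increase for $\xi\ge0$, and $Q_-=\xi^2+(Y-7/8)^2$ does not increase for $\xi\le0$.

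Draw a closed curve clockwise from $(0,27/8)$. Follow $Q_+=3.5^2$ to the line $\xi=1.9$, this line down to $Y=-1/8$, and $Q_+=1.9^2$ to the point $(0,-2.025)$. Then follow $Q_-=2.9^2$ to the line $\xi=-2.5$, this line up to $Y=7/8$, and $Q_-=2.5^2$ back to the start.

On the right segment $Y<2.82<F(1.9)$, and on the left one $Y>-0.6>F(-2.5)$. The enclosed region is thus forward invariant. Its only equilibrium is repelling, so it contains the cycle.

Let $\vartheta$ be the polar angle measured clockwise from the $Y$ axis. Then
\[
\dot\vartheta=1-\frac{F}{\xi}\sin\vartheta\cos\vartheta,\qquad \frac F\xi=\frac{(\xi+3/4)^2}{3}-\frac34 .
\]
On $[0,1.9]$ we have $-3/4\le F/\xi\le8/5$, and on $[-2.5,0]$ we have $|F/\xi|\le3/4$. So $\dot\vartheta\ge5/8$ outside the quadrant $\xi,Y>0$, and
\[
P\le\frac{12\pi}5+\int_0^{\pi/2}\frac{d\vartheta}{1-\frac85\sin\vartheta\cos\vartheta}
=\frac{12\pi}5+\frac53\Bigl(\frac\pi2+\arctan\frac43\Bigr).
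\]
Since $\arctan(4/3)<\pi/3$, this is less than $341\pi/90<4\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
(i) The period $P(a)$ is continuous. It tends to $2\pi$ as $a\downarrow K^2$ and to infinity as $a\to\infty$. This gives $a_M>a_*$ when $\tau_1\ge1/2$. In case \eqref{orig} we use Lemma~\ref{l7} instead of the first limit.

At $a_M$ we have $m>0$ and $J(M\Omega)=0$. Fix $h$ strictly below $\min\{h_0,m/2\}$. For nearby $a$ we still have $h\le m/2$ and $125J(M\Omega)<h^2$. By convexity, $M$ is still the unique minimizer of $k\mapsto J(k\Omega)$. By Lemma~\ref{l6}, $A_M\ne0$ in a punctured neighborhood of $a_M$.

(ii) By \eqref{margin} and Lemma~\ref{l6}, $m=K^2-c$ for large $a$. So we can take $h=\min\{h_0,(K^2-c)/2\}$ independently of $a$. Let $0<\kappa\le h^2/25$. The difference
\[
J((k+1)\Omega)-J(k\Omega)=(k+\tfrac12)\Omega^2-\ln(1+1/k)
\]
has the sign of $\mathcal P_k-P$. It can vanish only if $k\Omega<1<(k+1)\Omega$, so $2\pi k<\mathcal P_k<2\pi(k+1)$. Hence $M$ is the unique minimizer of $J(k\Omega)$ exactly when \eqref{stair} holds, and then $|M-P/2\pi|<1$. This gives the formula for $M(a)$. It also gives $|M\Omega-1|<\Omega\to0$, so $5J(M\Omega)<\kappa$ for large $a$.

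Exclude the values of $a$ at which $P(a)$ equals some $\mathcal P_k$, or at which $A_{M(a)}=0$. On a compact interval only finitely many indices are involved. By the analyticity of $P$ and Lemma~\ref{l6}, only finitely many values of $a$ are excluded there. For all other large $a$, harmonic $M(a)$ is leading, and $\e=e^{-\kappa/\gamma}$ satisfies \eqref{win} when $T$ is large.
\end{proof}

For $K=0$ the even harmonics vanish by symmetry, while Lemma~\ref{l6} still applies to the odd ones. For $\tau_1\ge1/2$, the proof of (i) then gives solenoids of every odd degree $M\ge3$ for two coupled van der Pol oscillators.

\section{Conclusion}

The system of Doroshenko, Kruglov and Kuznetsov has been proved to possess uniformly hyperbolic Smale--Williams attractors with every expansion factor $M^2=4,9,16,\dots$ per modulation period. This holds for their own values of $K$, $c$, $\tau_1$ and $\tau_2$. Being hyperbolic, the attractors persist under sufficiently small smooth perturbations of the equations, including a mismatch between the oscillators.

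The phase is transmitted by the harmonic that minimizes $J(k\Omega)$, even when that harmonic is detuned. For strong excitation the spectrum is dense enough that no tuning is required. The degree then follows the infinite staircase \eqref{steps}, \eqref{stair}, a rigorous counterpart of the four steps of the largest Lyapunov exponent observed in~\cite{DKK}.

The proof requires slow modulation and weak coupling. It gives no numerical value for the threshold in $T$, and it does not exclude other attractors outside the domain $D$.

\end{document}
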